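\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,mathtools,stmaryrd,url}

\newcommand{\N}{\mathbb{N}}
\newcommand{\pre}{\mathit{pre}^*}
\newcommand{\post}{\mathit{post}^*}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\act}[1]{\xrightarrow{#1}}
\newcommand{\acc}[1]{\xRightarrow{#1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\nm}[1]{\mathit{#1}}
\newcommand{\init}{\mathit{init}}
\newcommand{\fin}{\mathit{fin}}
\newcommand{\upfin}{{\uparrow}\mathit{fin}}
\newcommand{\test}{\mathsf{test}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\EXPSPACE}{\textsf{EXPSPACE}}

\begin{document}
\title{Tight Bounds for the Parameterized Analysis of Reconfigurable Broadcast Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Tight Bounds for RBN}
\institute{}
\maketitle

\begin{abstract}
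In a reconfigurable broadcast network (RBN), identical finite-state agents send messages that are received by arbitrary subsets of the other agents. Balasubramanian, Guillou and Weil-Kennedy stated that emptiness of boolean combinations of cubes and their reachability sets is in \PSPACE. They later reported an error in the proof, which left the question open. We show that the problem is \EXPSPACE-complete, and that the worst-case norm of the reachability set of a cube of norm one is $2^{2^{\Theta(d)}}$ for RBN with $d$ states. We also show that the \PSPACE{} bound does hold, even for nested expressions, when all reachability operators have the same polarity.

We give two applications. First, almost-sure coverability is \EXPSPACE-complete for RBN and for asynchronous shared-memory systems, and cut-offs can be doubly exponential. This closes the gap left by Bouyer, Markey, Randour, Sangnier and Stan in 2016. Second, correctness of RBN protocols is \EXPSPACE-complete, and the largest $k$ for which $d$ states suffice to compute $x\ge k$ is $2^{2^{\Theta(d)}}$.
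\end{abstract}

\section{Introduction}

Reconfigurable broadcast networks (RBN)~\cite{DSZ10,DSTZ12} describe crowds of anonymous agents that run one finite-state protocol and communicate by broadcast over links that may change at any moment. The size of the crowd is a parameter, so verification questions concern infinite sets of configurations. These are commonly specified by \emph{cubes}, which bound the number of agents in each state from below and above, and by finite unions of cubes, called \emph{counting sets}.

The main result of Balasubramanian, Guillou and Weil-Kennedy~\cite{BGW22}, their \PSPACE{} Theorem, states that membership and emptiness are in \PSPACE{} for boolean combinations of counting sets and their images under $\pre$ and $\post$. The emptiness part rests on an exponential bound for the norm of these images (\cite{BGW22}, Theorem~2). Waldburger found a mistake in the proof of that bound, and the erratum~\cite{Erratum} leaves it unrepaired. Doubly exponential bounds, and with them \EXPSPACE{} algorithms, follow from Waldburger's work on copycat systems~\cite{Wal24}; see also~\cite{WWGS}. To our knowledge, no lower bound beyond \PSPACE{} was known.

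In this paper, we close this gap. We construct RBN with $O(n)$ states in which the predecessor set of a cube of norm one has norm at least $2^{2^n}$. Our main result, the \EXPSPACE{} Theorem, says that emptiness is \EXPSPACE-complete, already for expressions $\post(\mathcal C)\cap\overline{\pre(\mathcal C')}$ with two such cubes. Since $\PSPACE\neq\EXPSPACE$, both the norm bound and the emptiness part of the \PSPACE{} Theorem are false. The construction follows Lipton's scheme of repeated squaring~\cite{Lipton}. The obstacle is that a sender cannot limit the number of receivers, so an RBN can only ever check that there are \emph{at least} so many agents somewhere. In a group of known size, however, a lower bound on one part is an upper bound on the rest, and a single complemented reachability set can enforce the sizes of all groups.

We also prove two upper bounds. For an RBN with $d$ states, the reachability sets of a counting set $\cS$ have norm at most $d^2\norm{\cS}+2^{2^{O(d)}}$. The arguments of~\cite{Wal24,WWGS} use one counter for every pair of states. Ours uses one per state, which is what is needed to match the lower bound. Next, emptiness is in \PSPACE{} if all reachability operators have the same polarity, however deeply they are nested. Thus the jump in complexity comes from combining a positive occurrence with a negative one.

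Our first application is almost-sure coverability. Bouyer et al.~\cite{BMRSS} introduced this problem for asynchronous shared-memory systems (ASMS), placed it between \PSPACE{} and \EXPSPACE, and placed the worst-case cut-off between exponential and doubly exponential. The \EXPSPACE{} bound was carried over to RBN in~\cite{BW21}, and \PSPACE-completeness was claimed for both models in~\cite{BGW22}. We prove that both problems are \EXPSPACE-complete and that cut-offs of either sign can be doubly exponential. Our second application determines the complexity of verification and the succinctness of the RBN protocols of~\cite{BGW22}. The succinctness result is an analogue of Czerner's theorem for population protocols~\cite{Czerner}, from which we take the idea of combining Lipton's counters with the detection of wrong population sizes and with restarts.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:upper} bounds the norms of reachability sets, and Section~\ref{sec:tower} gives the construction behind all our lower bounds. Section~\ref{sec:main} proves the \EXPSPACE{} Theorem and treats the \PSPACE{} fragment. The applications are in Sections~\ref{sec:as} and~\ref{sec:protocols}, and the transfer to ASMS is in the appendix.

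\section{Preliminaries}\label{sec:prelim}

We mostly use the terminology of~\cite{BGW22}.

\subsection{Multisets}

A multiset over a finite set $Q$ is a map $C\colon Q\to\N$. Its size is $|C|=\sum_q C(q)$, and it is \emph{supported in} $\Omega\subseteq Q$ if it vanishes outside $\Omega$. Sums and comparisons are componentwise. We write $\mathbf q$ for the multiset whose only element is $q$. Matrices over $\N$ are treated as multisets of pairs.

\subsection{Reconfigurable Broadcast Networks}

\begin{definition}
An RBN $\mathcal R=(Q,\Sigma,\delta)$ consists of a finite set $Q$ of states, a finite alphabet $\Sigma$, and a set $\delta$ of broadcast transitions $p\act{!a}q$ and receive transitions $p\act{?a}q$, where $p,q\in Q$ and $a\in\Sigma$.
\end{definition}

Throughout, $d=|Q|$. A \emph{configuration} is a multiset over $Q$, whose elements are the \emph{agents}. In a \emph{step}, one agent takes a transition labelled $!a$, any number of other agents (possibly none) each take a transition labelled $?a$, and the rest do not move. A \emph{run} is a sequence of steps, and $C\act{*}C'$ means that some run leads from $C$ to $C'$. The sets $\post(\cS)$ and $\pre(\cS)$ consist of the configurations reachable from $\cS$ and of those that can reach $\cS$. Reversing all transitions exchanges $\pre$ and $\post$. We let ${\uparrow}q=\{C\mid C(q)\ge1\}$, and say that $C$ \emph{can cover} $q$ if $C\in\pre({\uparrow}q)$.

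\subsection{Cubes and Counting Sets}

A \emph{cube} $(L,U)$, with $L\colon Q\to\N$ and $U\colon Q\to\N\cup\{\infty\}$, denotes the set $\{C\mid L\le C\le U\}$. Its \emph{norm} is the larger of $|L|$ and the sum of the finite values of $U$. A \emph{counting constraint} $\Gamma$ is a finite union of cubes, and its norm is the largest norm of these cubes. The set $\cS$ that it denotes is a \emph{counting set}, and $\norm{\cS}$ is the least norm of a constraint denoting $\cS$. Constants are written in binary; our lower bounds only use $0$, $1$ and $\infty$.

\paragraph{Thresholds.}
A set $\cS$ of configurations has \emph{threshold} $k\ge1$ if
\[C\in\cS\iff C+\mathbf q\in\cS\qquad\text{whenever } C(q)\ge k.\]
It then has every larger threshold as well.

\begin{proposition}\label{prop:threshold}
A counting set of norm $N$ has threshold $N+1$. A set with threshold $k$ is a counting set of norm at most $dk$. The sets with threshold $k$ are closed under boolean operations.
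\end{proposition}
\begin{proof}
The first and third claims are immediate. For the second, the set is a union of cubes that require, for each $q$, either $C(q)\ge k$ or $C(q)=c_q$ with $c_q<k$.\qed
\end{proof}

\paragraph{Expressions.}
As in~\cite{vB24,Wal24}, we allow reachability operators to be nested:
\[E::=\Gamma\mid\post(E)\mid\pre(E)\mid E\cap E\mid E\cup E\mid\overline E.\]
The set denoted by $E$ is $[E]$, and the \emph{depth} of $E$ is the nesting depth of $\pre$ and $\post$. The \emph{nice} expressions of~\cite{BGW22} are those in which these operators are applied to counting constraints only.

\section{Reachability sets of counting sets}\label{sec:upper}

We first show that every run can be replaced by one of length $2^{2^{O(d)}}$, provided that repetitions of a broadcast count as one step. The bound on norms then follows. We fix an RBN for this section.

\subsection{Accelerated runs}

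The following notions are a variant of the transfer flows of~\cite{Wal24,WWGS}. For a broadcast transition $t=(p\act{!a}q)$, let
\[R_t=\{(r,r)\mid r\in Q\}\cup\{(p,q)\}\cup\{(p',q')\mid p'\act{?a}q'\}.\]
Let $w=t_1\cdots t_m$ be a word of broadcast transitions. A \emph{$w$-trajectory} is a sequence $q_0,\dots,q_m$ with $(q_{i-1},q_i)\in R_{t_i}$ for all $i$. It \emph{serves} position $i$ if $t_i$ leads from $q_{i-1}$ to $q_i$. Let $R_w$ be the set of pairs $(q_0,q_m)$ arising from $w$-trajectories. Then $R_{uv}$ is the composition of $R_u$ and $R_v$. All these relations are reflexive, so $R_{uv}$ contains both $R_u$ and $R_v$.

We write $C\acc{w}C'$ if some multiset of $w$-trajectories has first states $C$, has last states $C'$, and serves every position.

\begin{proposition}\label{prop:acc}
\begin{enumerate}
\item $C\acc{uv}C'$ iff $C\acc{u}C''\acc{v}C'$ for some $C''$.
\item If $C\acc{w}C'$ and $(p,q)\in R_w$, then $C+\mathbf p\acc{w}C'+\mathbf q$.
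\item $C\act{*}C'$ iff $C\acc{w}C'$ for some $w$.
\end{enumerate}
\end{proposition}
\begin{proof}
For the first two claims, cut, concatenate or add trajectories. A step with broadcast transition $t$ gives $C\acc{t}C'$. Conversely, let $C\acc{t}C'$ with $t=(p\act{!a}q)$. One agent with trajectory $(p,q)$ broadcasts to all agents whose trajectory is neither constant nor $(p,q)$. The other agents with trajectory $(p,q)$ then take $t$ one by one, without receivers.\qed
\end{proof}

A \emph{$w$-transport from $C$ to $C'$} is a matrix $X\in\N^{Q\times Q}$ supported in $R_w$, with row sums $C$ and column sums $C'$.

\subsection{Properties of accelerated runs}

\subsubsection*{First property: Small core.}
Only $|w|$ agents are needed to send the messages of $w$, and the others can be routed freely.

\begin{lemma}\label{lem:core}
If $C\acc{w}C'$, then there are a $w$-transport $X$ from $C$ to $C'$ and a matrix $H\le X$ with $|H|\le|w|$ such that the following holds: if $Y\ge H$ is a $w$-transport from $D$ to $D'$, then $D\acc{w}D'$.
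\end{lemma}
\begin{proof}
Let $X$ count the trajectories by their endpoints. Select one serving trajectory for each position, and let $H$ count the selected ones. Apply Proposition~\ref{prop:acc}(2) to add the pairs of $Y-H$.\qed
\end{proof}

\subsubsection*{Second property: Transitive factors.}
For $0\le r\le s\le|w|$, let $w[r,s]=t_{r+1}\cdots t_s$ and $R[r,s]=R_{w[r,s]}$. Indices $r<s<s'$ form a \emph{stable triple} if $R[r,s]=R[s,s']=R[r,s']$. This relation is then transitive.

\begin{lemma}\label{lem:ramsey}
Every set of more than $2^{d^2}$ indices contains a stable triple.
\end{lemma}
\begin{proof}
We show that if $i_0<\dots<i_{2^k}$ contain no stable triple, then $|R[i_0,i_{2^k}]|>k$, which is impossible for $k=d^2$. The case $k=0$ is clear. For $k>0$, split at $i_{2^{k-1}}$. The relations of the two halves have at least $k$ elements each. Both are contained in $R[i_0,i_{2^k}]$, and one of the inclusions is strict.\qed
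\end{proof}

\begin{lemma}\label{lem:diagonal}
If $C\acc{w}C'$ and $R_w$ is transitive, then some $w$-transport $Y$ from $C$ to $C'$ has $Y(q,q)=\min(C(q),C'(q))$ for all $q$.
\end{lemma}
\begin{proof}
Take a $w$-transport $Y$ from $C$ to $C'$ of maximal trace. If the equality fails at $q$, then $Y(p,q)>0$ and $Y(q,r)>0$ for some $p,r\ne q$. Replacing one copy of each of $(p,q)$ and $(q,r)$ by $(q,q)$ and $(p,r)$ increases the trace.\qed
\end{proof}

\subsubsection*{Third property: Cancellation.}
Extra agents that are borrowed from well-populated states, and returned to them, are not needed.

\begin{lemma}\label{lem:cancel}
Let $C\acc{w}C'$ with $R_w$ transitive, and let $C+D\acc{v}C'+D$ with $R_w\subseteq R_v$. If $C(q),C'(q)\ge2|v|$ whenever $D(q)>0$, then $C\acc{v}C'$.
\end{lemma}
\begin{proof}
Take $Y$ from Lemma~\ref{lem:diagonal}, and take $H\le X$ from Lemma~\ref{lem:core} applied to $C+D\acc{v}C'+D$. The integer matrix $Z=X-\mathrm{diag}(D)-Y$ has zero row and column sums. Draw $Z(p,q)$ arcs from row $p$ to column $q$ if $Z(p,q)>0$, and $-Z(p,q)$ arcs in the opposite direction otherwise. In this multigraph every vertex has equal in- and out-degree, so the arcs split into simple cycles. Hence $Z$ is a sum of \emph{cycle matrices}, each with entries in $\{-1,0,1\}$, zero row and column sums, and nonzero entries of the same sign as in $Z$.

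Call the entries $(q,q)$ with $D(q)>0$ \emph{special}. For every other entry $e$ with $Y(e)<H(e)$, select $H(e)-Y(e)$ of the cycle matrices that are positive at $e$. This is possible because $Z(e)=X(e)-Y(e)$. At most $|H|\le|v|$ matrices are selected in total. Let $Y'$ be the sum of $Y$ and the selected matrices. It has the same row and column sums as $Y$.

At a special entry, $Y'(e)\ge2|v|-|v|\ge H(e)$. At any other entry, $Y'(e)$ lies between $Y(e)$ and $X(e)$. It is at least $H(e)$, either because both these numbers are, or by the selection. So $Y'\ge H$ is a $v$-transport from $C$ to $C'$, and Lemma~\ref{lem:core} applies.\qed
\end{proof}

\subsubsection*{Fourth property: Short runs.}
Let $\Delta=2^{d^2 2^{d+2}}$. The next proof is an induction in the style of Rackoff~\cite{Rackoff}. Its count of light configurations follows the idea of K\"unnemann et al.~\cite{KMSSW} for coverability in vector addition systems. The preceding lemmas let us keep both endpoints exact.

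\begin{theorem}\label{thm:short}
If $C\act{*}C'$, then $C\acc{w}C'$ for some $w$ with $|w|\le\Delta$.
\end{theorem}
\begin{proof}
Let $A=2^{4d^2}$ and $\Delta_j=A^{2^j}$, so that $\Delta_d=\Delta$ and $\prod_{k<j}\Delta_k=\Delta_j/A$. We prove the following by induction on $j$. The theorem is the case $j=d$.
\begin{quote}
Let $\Omega\subseteq Q$ with $|Q\setminus\Omega|=j$, and let $C\acc{u}C'$. There is a word $w$ of length at most $\Delta_j$ such that $R_u\subseteq R_w$ and $C+D\acc{w}C'+D$ for some $D$ supported in $\Omega$.
\end{quote}
The word $u$ meets all requirements except perhaps the one on length. Let $w=t_1\cdots t_m$ be a shortest word that does, and write $C+D=C_0\acc{t_1}\cdots\acc{t_m}C_m=C'+D$. By enlarging $D$, we may assume that $C_i(q)\ge2\Delta$ for all $i$ and all $q\in\Omega$.

For nonempty $B\subseteq Q\setminus\Omega$, call an index $i$ \emph{$B$-heavy} if $C_i(q)\ge2\Delta_{j-|B|}$ for all $q\in B$. Call $i$ \emph{light} if it is $B$-heavy for no $B$. For $j=0$ every index is light, and the induction hypothesis will not be used.

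\emph{Heavy indices.} Suppose that $r<s$ are $B$-heavy and that $R[r,s]$ is transitive. Apply the induction hypothesis to $\Omega\cup B$ and $C_r\acc{w[r,s]}C_s$. It gives a word $v$ with $|v|\le\Delta_{j-|B|}$, $R[r,s]\subseteq R_v$ and $C_r+D'\acc{v}C_s+D'$, where $D'$ is supported in $\Omega\cup B$. By Lemma~\ref{lem:cancel}, $C_r\acc{v}C_s$. So $v$ can replace $w[r,s]$, and minimality gives $s-r\le\Delta_{j-1}$. Thus the $B$-heavy indices in one residue class modulo $\Delta_{j-1}+1$ contain no stable triple. By Lemma~\ref{lem:ramsey}, the number of $B$-heavy indices is at most
\[2^{d^2}(\Delta_{j-1}+1)\le2^{d^2}\cdot2\Delta_j/A.\]

\emph{Light indices.} Let $i$ be light, and let $c_0\le\dots\le c_{j-1}$ be the values of $C_i$ on $Q\setminus\Omega$. Then $c_k<2\Delta_k$ for all $k$, as otherwise the states carrying $c_k,\dots,c_{j-1}$ would make $i$ heavy. So there are at most $j!\,2^j\Delta_j/A$ possible restrictions of $C_i$ to $Q\setminus\Omega$.

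We claim that each restriction occurs at most $2^{d^2}$ times. If not, it occurs at all indices of a stable triple $r<s<s'$. Lemma~\ref{lem:diagonal} gives a $w[s,s']$-transport from $C_s$ to $C_{s'}$ whose off-diagonal part is supported in $\Omega\times\Omega$. Let $G$ and $G'$ be the row and column sums of this part, so that $C_s+G'=C_{s'}+G$. As $R[s,s']=R[r,s]$, Proposition~\ref{prop:acc}(2) gives
\[C_0+G\acc{w[0,r]}C_r+G\acc{w[r,s]}C_s+G'=C_{s'}+G\acc{w[s',m]}C_m+G.\]
Here $G$ is supported in $\Omega$. Since $R[r,s]=R[r,s']$, deleting $w[s,s']$ does not change $R_w$. This contradicts minimality and proves the claim.

Summing over the sets $B$ and the light indices, we obtain
\[m+1\le2^{d^2}\,2^j\,(2+j!)\,\Delta_j/A\le\Delta_j,\]
because $2^j\le2^{d^2}$ and $2+j!\le2^{2d^2}$.\qed
\end{proof}

\subsection{The norm of reachability sets}

\begin{theorem}\label{thm:norm}
If $\cS$ has threshold $k$, then $\pre(\cS)$ and $\post(\cS)$ have threshold $dk+\Delta$. Hence, if $\cS$ is a counting set, both are counting sets of norm at most $d^2(\norm{\cS}+1)+d\Delta$.
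\end{theorem}
\begin{proof}
By reversal it suffices to treat $\pre$. Let $C(q)\ge dk+\Delta$.

Suppose that $C\acc{w}C'\in\cS$. At least $k$ trajectories lead from $q$ to the same state $r$. Then $C'(r)\ge k$, so $C+\mathbf q\acc{w}C'+\mathbf r\in\cS$.

Conversely, suppose that $C+\mathbf q\acc{w}C'\in\cS$. By Theorem~\ref{thm:short} we may assume $|w|\le\Delta$. Take $H\le X$ from Lemma~\ref{lem:core}. Row $q$ of $X-H$ has sum greater than $dk$, so one of its entries $(q,r)$ exceeds $k$. Removing one copy of $(q,r)$ from $X$ gives $C\acc{w}C'-\mathbf r$. The latter configuration is in $\cS$ because $C'(r)-1\ge k$.

The bound on norms follows from Proposition~\ref{prop:threshold}.\qed
\end{proof}

\section{Counting with RBN}\label{sec:tower}

We now build an RBN that simulates counters of doubly exponential size. It is a tower of levels. Each level uses the one below to count its own agents, and counts the square of that number for the one above.

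\subsection{Programs}

A \emph{program} $M$ has a finite set $X$ of \emph{boxes}, including a box $h$, and a finite graph of locations with an initial location $\ell_0$ and a final location $\ell_f$. Each edge carries one of three instructions:
\begin{itemize}
\item $\mathsf{move}(x,y)$ requires a token in $x$ and moves one token from $x$ to $y$;
\item $\mathsf{zero}(x)$ requires $x$ to be empty;
\item $\mathsf{tick}$ has no effect.
\end{itemize}
An \emph{$N$-computation} is an execution from $\ell_0$ to $\ell_f$ that starts with $N$ tokens, all in $h$. Let $\nm{Sq}$ be the following program, whose loops are left through $\mathsf{zero}$ edges.
\begin{tabbing}
\qquad\=\qquad\=\kill
\>\textbf{while} $h$ is nonempty:\\
\>\>$\mathsf{move}(h,r)$; $\mathsf{tick}$\\
\>\>\textbf{while} $h$ is nonempty: $\{\mathsf{move}(h,x)$; $\mathsf{tick}\}$\\
\>\>\textbf{while} $x$ is nonempty: $\{\mathsf{move}(x,h)$; $\mathsf{tick}\}$
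\end{tabbing}
It has a unique $N$-computation, which ticks $\sum_{k=1}^N(2k-1)=N^2$ times.

Let $N_i=2^{2^i}$. For the rest of this section, fix a program $M$ without ticks and a number $n\ge1$, given in unary. We say that $M$ \emph{accepts} if it has an $N_n$-computation. Deciding this is \EXPSPACE-hard. Indeed, every language in \EXPSPACE{} reduces in polynomial time to acceptance by counter machines whose counters start at zero and always have sum at most $2^{2^n}$~\cite{FMR,Lipton,Esparza}. Increments and decrements become moves from and to $h$. The \emph{trivial} program has one box, one location and no edges, and always accepts.

\subsection{The tower}

Let $M_1=\dots=M_n=\nm{Sq}$ and $M_{n+1}=M$. The \emph{tower} $\mathcal T(M,n)$ has a state $\fin$ without outgoing transitions, and its other states are divided into levels $0,\dots,n+1$. Every level has \emph{controller states}, and every level $i\ge1$ also has \emph{pool states}. We accordingly speak of controllers and pool agents. The letters $\nm{start}_i$, $\nm{done}_i$, $\nm{tick}_i$ and $c_i$ are global, and no transition receives the letter $\tau$. All other letters are private to their level.

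Every controller state $q$ of level $i$, including the intermediate states introduced below, has the transitions
\[q\act{!\nm{start}_i}\nm{begin}_i,\qquad q\act{!c_i}q,\qquad q\act{?c_i}\fin,\qquad q\act{!\tau}\nm{audit}_i\quad(\text{if }i\ge1).\]
Here $\nm{begin}_i$ and $\nm{audit}_i$ are controller states of level $i$, and so is the state $\nm{idle}_i$ used below. Level $0$ consists of the path
\[\nm{begin}_0\act{?\nm{tick}_0}\cdot\act{?\nm{tick}_0}\cdot\act{!\nm{done}_0}\nm{idle}_0.\]
We now describe level $i\ge1$. Let $N=N_{i-1}$, let $X$ be the set of boxes of $M_i$, and let $X^+=X\cup\{z\}$ for a new box $z$.

\paragraph{The pool.}
For every $x\in X^+$ there are two pool states, $x$ (awake) and $\bar x$ (asleep). An agent in either of them \emph{lies in box $x$}. We write $h_i$ for the state $h$ of level $i$. For all $x,y\in X^+$ and $p\in\{x,\bar x\}$, the transitions are
\[x\act{!x}\bar x,\qquad\bar x\act{?\nm{wake}}x,\qquad p\act{?(x,y)}y,\qquad p\act{?\nm{home}}h.\]
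A broadcast by a pool agent is called an \emph{answer}.

\paragraph{The controller.}
For $Y\subseteq X^+$, let $?Y$ stand for parallel transitions $?y$ with $y\in Y$. For $k\in\{N-1,N,N+1\}$, the gadget $\test(Y,k)$ is the following path with one loop:
\[!\nm{wake};\ \ ?\nm{start}_{i-1};\ \ \alpha_k;\ \ (?Y;\ !\nm{tick}_{i-1})^*;\ \ ?\nm{done}_{i-1}.\]
Here $\alpha_{N-1}$ is $!\nm{tick}_{i-1}$, $\alpha_N$ is empty, and $\alpha_{N+1}$ is $?Y$. So a traversal that sends $m$ ticks receives exactly $m+k-N$ answers.

The locations of $M_i$ are controller states. They are connected as follows, with fresh intermediate states for each connection.
\[
\begin{array}{l@{\qquad}l}
\text{from $\nm{begin}_i$ to $\ell_0$}& !\nm{home};\ \test(\{h\},N)\\
\text{an edge $\mathsf{move}(x,y)$}& !(x,z);\ ?z;\ \test(X,N-1);\ !(z,y);\ \test(X,N)\\
\text{an edge $\mathsf{zero}(x)$}& \test(X\setminus\{x\},N)\\
\text{an edge $\mathsf{tick}$}& ?\nm{tick}_i\\
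\text{from $\ell_f$ to $\nm{idle}_i$}& !\nm{done}_i\\
\text{from $\nm{idle}_i$ to $\nm{idle}_i$}& !\nm{tick}_{i-1}\\
\text{from $\nm{audit}_i$ to $\fin$}& \test(X^+,N+1)
\end{array}
\]
The tower is computable in polynomial time. For fixed $M$, it has $O(n)$ states and transitions.

\subsection{Properties of the tower}

Level $i$ is \emph{exact} in a configuration if it has one controller and, when $i\ge1$, exactly $N_{i-1}$ pool agents. It is \emph{overfull} if it has more controllers or more pool agents than that. These numbers do not change along a run, except that controllers may leave for $\fin$. In the next two lemmas the agents may start in arbitrary states.

\subsubsection*{First property: Soundness.}
Without surplus agents, the simulation can block but cannot err.

\begin{lemma}\label{lem:sound}
Consider a run in which none of the levels $0,\dots,i$ is overfull.
\begin{enumerate}
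\item If $i\ge1$ and the controller of level $i$ traverses a whole gadget $\test(Y,k)$, then at least $k$ pool agents of level $i$ lie in boxes of $Y$ throughout the traversal.
\item Suppose that $\nm{start}_i$ and later $\nm{done}_i$ are broadcast. Then level $i$ is exact in between. If $i\le n$, then $\nm{tick}_i$ is broadcast at least $N_i$ times in between. If $i=n+1$, then $M$ accepts.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $i$. The case $i=0$ is clear, so let $i\ge1$ and $N=N_{i-1}$.

(1) By (2) for level $i-1$, the letter $\nm{tick}_{i-1}$ is broadcast at least $N$ times between the receptions of $\nm{start}_{i-1}$ and $\nm{done}_{i-1}$. Only the unique controller of level $i$ can send this letter, so it receives at least $k$ answers from $Y$. After its initial $\nm{wake}$, it sends nothing that the pool can receive. Hence no pool agent changes its box or answers twice.

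(2) Consider the last $\nm{start}_i$ before the given $\nm{done}_i$. In between, the controller does not enter $\nm{audit}_i$, since it could only return by another $\nm{start}_i$. Apart from loops $!c_i$, it therefore moves from $\nm{begin}_i$ to $\ell_0$, and then through whole connections to $\ell_f$. By (1), at least $N$ agents lie in $h$ when it first reaches $\ell_0$. So the pool has exactly $N$ agents, all in $h$.

We check that each connection executes its instruction on the pool and leaves $z$ empty. For $\mathsf{zero}(x)$, all $N$ agents lie outside $x$, and none changes its box. For $\mathsf{move}(x,y)$, the first broadcast moves some number $m$ of agents from $x$ to $z$. The reception of $z$ shows $m\ge1$, and $\test(X,N-1)$ shows $m\le1$. The last test shows that the agent in $z$ has received $(z,y)$ and thus lies in $y$.

So the controller follows an $N$-computation of $M_i$. If $i\le n$, it receives $\nm{tick}_i$ exactly $N^2=N_i$ times. If $i=n+1$, then $M$ accepts.\qed
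\end{proof}

\subsubsection*{Second property: Completeness.}
Exact levels can always be restarted and run correctly.

\begin{lemma}\label{lem:complete}
Suppose that the levels below $i$ are exact. The following can be done by the agents of levels $0,\dots,i$, with the levels below $i$ remaining exact.
\begin{enumerate}
\item If $i\ge1$ and at least $k$ pool agents of level $i$ lie in boxes of $Y$, then a controller of level $i$ at the entry of $\test(Y,k)$ can traverse it.
\item Suppose that level $i$ is exact too. If $i\le n$, its controller can send $\nm{start}_i$, receive $\nm{tick}_i$ exactly $N_i$ times and send $\nm{done}_i$, provided that $\nm{tick}_i$ is supplied whenever it is needed. If $i=n+1$ and $M$ accepts, it can send $\nm{start}_i$ and then $\nm{done}_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $i$, the case $i=0$ being clear. For (1), let every sleeping pool agent of level $i$ receive $\nm{wake}$, and run level $i-1$ as in (2). The controller of level $i$ receives $\nm{start}_{i-1}$, supplies the $N_{i-1}$ ticks using answers from $k$ distinct agents, and receives $\nm{done}_{i-1}$. For (2), the controller sends $\nm{start}_i$, sends $\nm{home}$ to the entire pool, and follows an $N_{i-1}$-computation of $M_i$. Each message $(x,z)$ or $(z,y)$ is received by exactly one agent. All tests on the way can be traversed by (1).\qed
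\end{proof}

\subsubsection*{Third property: Certification.}
A configuration is \emph{safe} if it cannot cover $\fin$. It is \emph{fresh} if all its agents are in states $\nm{idle}_i$ or $h_i$. For $0\le j\le n+2$, a run \emph{certifies $j$ levels} if its broadcasts contain the subsequence
\[\nm{start}_0,\ \nm{done}_0,\ \dots,\ \nm{start}_{j-1},\ \nm{done}_{j-1}.\]

\begin{lemma}\label{lem:cert}
Suppose that a run certifies $j$ levels and ends in a safe configuration. Then the levels below $j$ are exact. If $j\le n+1$ and level $j$ has a controller, then level $j$ is not overfull. If $j=n+2$, then $M$ accepts.
\end{lemma}
\begin{proof}
No agent is ever in $\fin$, so the populations of the levels are constant. Suppose that the levels below $i$ are exact and that level $i$ has a controller. Then level $i$ is not overfull. Indeed, from the last configuration, two controllers could cover $\fin$ using $c_i$. With more than $N_{i-1}$ pool agents, the controller could move to $\nm{audit}_i$ and reach $\fin$ by Lemma~\ref{lem:complete}(1).

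Every level $i<j$ has a controller, since $\nm{start}_i$ is broadcast. By induction on $i$, the previous paragraph and Lemma~\ref{lem:sound}(2) show that it is exact. The remaining claims follow from the same two facts.\qed
\end{proof}

\begin{lemma}\label{lem:fresh}
A fresh configuration $C$ without overfull levels is safe. Suppose moreover that the levels below $j$ are exact, and that either $j\le n+1$ and level $j$ has a controller, or $j=n+2$ and $M$ accepts. Then some run from $C$ certifies $j$ levels.
\end{lemma}
\begin{proof}
No controller can receive $c_i$, because it is the only possible sender. To reach $\fin$, it would thus have to traverse a whole gadget $\test(X^+,N+1)$, which Lemma~\ref{lem:sound}(1) excludes. For the second claim, apply Lemma~\ref{lem:complete}(2) to $i=0,\dots,j-1$ in turn. For $i\le n$, the ticks are supplied by the controller of level $i+1$, which is still in $\nm{idle}_{i+1}$.\qed
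\end{proof}

It follows that the term $2^{2^{O(d)}}$ in Theorem~\ref{thm:norm}, and hence in Theorem~\ref{thm:short}, is optimal up to the constant in the top exponent.

\begin{theorem}\label{thm:normlower}
For every $n\ge1$ there is an RBN with $O(n)$ states and transitions in which $\norm{\pre(\upfin)}\ge2^{2^n}$. The same holds for $\post$.
\end{theorem}
\begin{proof}
Take the tower of the trivial program, and let $C$ be the fresh configuration in which all levels are exact. It is safe by Lemma~\ref{lem:fresh}. By Lemma~\ref{lem:complete}(1), one more agent in $h_{n+1}$ lets the top controller reach $\fin$ through $\nm{audit}_{n+1}$. As $C(h_{n+1})=N_n$, the set $\pre(\upfin)$ does not have threshold $N_n$. By Proposition~\ref{prop:threshold}, its norm is at least $N_n$. For $\post$, reverse the transitions.\qed
\end{proof}

\subsection{Starting from a single state}

We extend the tower to an RBN $\mathcal R(M,n)$ in which the agents choose their roles. We add states $\init$ and $\nm{out}$, \emph{monitor} states $b_0,\dots,b_{2n+4}$, letters $\nm{go}$ and $c$, and the following transitions:
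\begin{itemize}
\item $\init\act{!\nm{go}}b_0$, and $\init\act{?\nm{go}}q$ for every $q$ of the form $\nm{idle}_i$, $h_i$ or $\nm{out}$;
\item $b_{2j}\act{?\nm{start}_j}b_{2j+1}\act{?\nm{done}_j}b_{2j+2}$ for $0\le j\le n+1$;
\item $b\act{!c}b$ and $b\act{?c}\fin$ for every monitor state $b$;
\item $q\act{!\tau}\fin$ for $q\in\{\init,b_0,\dots,b_{2n+3}\}$.
\end{itemize}
Sending duplicate agents to $\fin$, as we do for controllers and monitors, is a device from the \PSPACE-hardness proof of~\cite{BGW22}. Let
\[K=n+3+\sum_{i=0}^nN_i,\]
the number of agents needed for one monitor and $n+2$ exact levels.

\begin{proposition}\label{prop:leaderless}
Let $k\ge1$. In $\mathcal R(M,n)$, the configuration $k\cdot\mathbf{init}$ can reach a safe configuration iff $M$ accepts and $k\ge K$. If the state $\nm{out}$ is deleted, it can do so iff $M$ accepts and $k=K$.
\end{proposition}
\begin{proof}
Consider a run to a safe configuration. No agent enters $\fin$, so the first step broadcasts $\nm{go}$, and every such broadcast creates a monitor that remains one. The last configuration has no agent in $\init$ and only one monitor, which is in $b_{2n+4}$. Hence $\nm{go}$ is sent only once, and all other agents receive it. The tower receives no letters from outside. So from then on its agents perform a run of $\mathcal T(M,n)$ that ends in a safe configuration. This run certifies $n+2$ levels because the monitor reaches $b_{2n+4}$. By Lemma~\ref{lem:cert}, $M$ accepts and exactly $K$ agents are outside $\nm{out}$.

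Conversely, suppose that $M$ accepts and $k\ge K$. One broadcast of $\nm{go}$ creates a monitor, a fresh tower configuration with exact levels, and $k-K$ agents in $\nm{out}$. By Lemma~\ref{lem:fresh}, the monitor can reach $b_{2n+4}$, and the tower can never cover $\fin$. A single monitor in $b_{2n+4}$ cannot cover it either.\qed
\end{proof}

\section{The \EXPSPACE{} Theorem}\label{sec:main}

We now combine the two previous sections. Let $\cI_+$ be the cube $\{k\cdot\mathbf{init}\mid k\ge1\}$. Like $\upfin$, it has norm one.

\begin{theorem}[\EXPSPACE{} Theorem]\label{thm:main}
Let $E$ be an expression of depth $e$ whose counting constraints have norm at most $N$.
\begin{enumerate}
\item $[E]$ is a counting set with threshold $(d+1)^e(N+\Delta)$.
\item Membership in $[E]$ is in \PSPACE. Emptiness of $[E]$ is decidable in space $2^{O(d)}$ times a polynomial in the input size.
\item Emptiness is \EXPSPACE-complete. It is \EXPSPACE-hard already for the nice expression $\post(\cI_+)\cap\overline{\pre(\upfin)}$.
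\end{enumerate}
\end{theorem}
\begin{proof}
(1) This follows by induction on $E$ from Proposition~\ref{prop:threshold} and Theorem~\ref{thm:norm}, since $dk+\Delta\le(d+1)k$ for $k\ge\Delta$.

(2) Steps preserve the number of agents, so deciding $C\in[E]$ only involves configurations of size $|C|$. These take polynomial space in binary. A step can be guessed by guessing how many agents take each transition. By Savitch's theorem, reachability between two such configurations is thus in \PSPACE. We evaluate $E$ recursively, enumerating the configurations of size $|C|$ at each reachability operator.

By (1), a nonempty $[E]$ has an element whose entries are all at most $(d+1)^e(N+\Delta)$. We test all such configurations for membership, and $\log\Delta=2^{O(d)}$.

(3) By Proposition~\ref{prop:leaderless}, the given expression is nonempty in $\mathcal R(M,n)$ iff $M$ accepts. The class \EXPSPACE{} is closed under complement.\qed
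\end{proof}

An occurrence of $\pre$ or $\post$ is \emph{positive} if it lies under an even number of complements, and \emph{negative} otherwise. The hard expression has one occurrence of each kind. We show that both are needed, using the symbolic configurations of~\cite{DSTZ12,BGW22}.

\begin{theorem}\label{thm:pspace}
Emptiness is \PSPACE-complete for the class of expressions, of any depth, whose reachability operators are all positive or all negative.
\end{theorem}
\begin{proof}
The class contains cube-reachability, which is \PSPACE-hard~\cite{DSTZ12}. For the upper bound, push the complements of $E$ (in the positive case) or of $\overline E$ (in the negative case) down to the cubes. The complement of a cube is a union of at most $2d$ cubes. So it suffices to decide emptiness and universality of an expression $E$ without complements. By the membership algorithm, it is enough to show that both questions have witnesses with polynomially many bits.

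Let $\kappa$ be twice the sum of the norms of all occurrences of constraints in $E$, and let $C\in[E]$. To justify this membership, retain one argument of each union, both arguments of each intersection, one run for each reachability operator, and one cube for each constraint. Name the agents of $C$ and follow them through these runs. Every retained subexpression $F$ thereby receives a placement of the same agents, forming a configuration in $[F]$. For each retained cube $(L,U)$, \emph{mark} all agents placed in states $q$ with $U(q)<\infty$, and $L(q)$ agents in every other state $q$. At most $\kappa$ agents are marked.

\emph{Universality.} By Proposition~\ref{prop:acc}(2), an unmarked agent can be duplicated in all retained runs, and this violates no retained cube. So $C\in[E]$ and $C(q)>\kappa$ imply $C+\mathbf q\in[E]$. A smallest configuration outside $[E]$ therefore has entries at most $\kappa+1$.

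\emph{Emptiness.} The \emph{type} of a placement is $\theta=(v,S)$, where $v$ is the multiset of states of the marked agents and $S$ is the set of states of the unmarked ones. There are at most $m=(\kappa+1)^d2^d$ types. Let $\sem\theta_k$ be the set of configurations that equal $v$ outside $S$ and are at least $v(q)+k$ at each $q\in S$. We claim that if a retained run leads from type $\theta=(v,S)$ to type $\theta'=(v',S')$, then for all $k$,
\[\sem\theta_{m+dk}\subseteq\pre(\sem{\theta'}_k)\qquad\text{and}\qquad\sem{\theta'}_{m+dk}\subseteq\post(\sem\theta_k).\]
By symmetry we only prove the first inclusion. Cut out the parts of the run between repeated types. Fewer than $m$ steps remain, and each ends in the type in which the next one begins. Let $w$ be the word of their broadcast transitions. The moves of the marked agents concatenate to $w$-trajectories from $v$ to $v'$. The moves of the unmarked agents, including stationary ones, form a layered graph from $S$ to $S'$. Each of its vertices and edges lies on a path through all layers, and such paths are $w$-trajectories. Choose one path serving each position whose sender was unmarked, and $k$ paths ending in each state of $S'$. These are at most $m+dk$ paths. Adding further paths from $S$, we obtain any prescribed first configuration in $\sem\theta_{m+dk}$, and the last configuration is in $\sem{\theta'}_k$. This proves the claim.

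A retained cube whose placement has type $\theta$ contains $\sem\theta_0$. By the claim and induction, a retained subexpression of depth $e$ whose placement has type $\theta$ contains $\sem\theta_{m(d+1)^e}$. For $E$ itself, this gives an element with entries at most $\kappa+m(d+1)^e$.\qed
\end{proof}

In particular, the statement of~\cite{BGW22} that cube-reachability is \PSPACE-complete is correct.

\section{Application 1: Almost-sure coverability}\label{sec:as}

\subsection{The almost-sure coverability problem}

Consider an RBN with states $\init$ and $\fin$. The configuration $k\cdot\mathbf{init}$ \emph{almost-surely covers} $\fin$ if every configuration reachable from it can cover $\fin$. When $\fin$ cannot be left, as in our constructions, this means that a uniformly random scheduler reaches $\fin$ with probability one. A number $k\ge1$ is a \emph{positive cut-off} if the property holds for all sizes from $k$ on, and a \emph{negative cut-off} if it fails for all of them. A cut-off always exists~\cite{BMRSS,BW21}, and the problem is to determine its sign.

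\subsection{\EXPSPACE-completeness and the size of cut-offs}

\begin{theorem}\label{thm:as}
Almost-sure coverability for RBN is \EXPSPACE-complete. Every RBN has a cut-off of at most $d(d+1)(\Delta+1)=2^{2^{O(d)}}$. For every $n\ge1$ and either sign, there is an RBN with $O(n)$ states whose least cut-off has that sign and exceeds $2^{2^n}$.
\end{theorem}
\begin{proof}
The property fails for size $k$ iff $\cS=\post(\cI_+)\cap\overline{\pre(\upfin)}$ has an element of size $k$. By Theorem~\ref{thm:main}, $\cS$ has threshold $s=(d+1)(\Delta+1)$. Let $k\ge ds$. An element of $\cS$ of size $k$ has an entry of at least $s$, which can be incremented within $\cS$. An element of size $k+1$ has an entry greater than $s$, which can be decremented within $\cS$. So $ds$ is a cut-off. Testing all configurations of that size for membership determines its sign in exponential space.

By Proposition~\ref{prop:leaderless}, the cut-off of $\mathcal R(M,n)$ is negative iff $M$ accepts, which proves hardness. For the trivial program, the least cut-off is negative and equals $K>2^{2^n}$. After deleting $\nm{out}$, it is positive and equals $K+1$.\qed
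\end{proof}

Theorem~\ref{thm:asms} in the appendix gives the same complexity and the same lower bounds for ASMS.

\section{Application 2: Computation by RBN}\label{sec:protocols}

\subsection{RBN Protocols}

An \emph{RBN protocol}~\cite{BGW22} is an RBN with a set $I\subseteq Q$ of input states and an output map $O\colon Q\to\{0,1\}$. Let $\cI$ be the cube of configurations supported in $I$. Let $\mathcal C_\beta$ be the cube of \emph{$\beta$-consensuses}, the configurations supported in $O^{-1}(\beta)$. A maximal run is \emph{fair} if every step from a configuration that it visits infinitely often is taken infinitely often. It \emph{converges to $\beta$} if it eventually stays in $\mathcal C_\beta$. The protocol \emph{computes} $\varphi\colon\cI\to\{0,1\}$ if all fair runs from each $C\in\cI$ converge to $\varphi(C)$. It is \emph{well-specified} if it computes some predicate.

A fair run ends up in a bottom strongly connected component of the finite graph of reachable configurations, and converges to $\beta$ iff this component is contained in $\mathcal C_\beta$. Every reachable bottom component arises in this way. So all fair runs from $C$ converge to $\beta$ iff $C$ belongs to
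\[W_\beta=\overline{\pre\big(\overline{\pre(\mathcal{ST}_\beta)}\big)},\qquad\text{where}\quad\mathcal{ST}_\beta=\overline{\pre(\overline{\mathcal C_\beta})}.\]
It is shown in~\cite{BGW22} that the computable predicates are those defined by counting sets. That argument needs the closure of counting sets under $\pre$ but no bound on norms, so it stands by Theorem~\ref{thm:norm}.

\subsection{Succinctness and verification}

We turn the tower into a protocol $\mathcal P(M,n)$ that restarts whenever it detects an error. Its only input state is $\init$. Its monitor states are $b_0,\dots,b_{2n+4}$ and $e_{-1},e_0,\dots,e_{n+2}$. Its \emph{worker} states are the pairs $(q,\beta)$, where $\beta\in\{0,1\}$ and $q$ is either $\nm{out}$ or a tower state other than $\fin$. We regard $\nm{out}$ as level $n+2$ and give it a loop $!c_{n+2}$. Let $\beta_{n+2}=1$, and $\beta_j=0$ for $j\le n+1$. Informally, a monitor in $e_j$ claims that $j$ is the highest occupied level. The transitions are as follows.
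\begin{itemize}
\item Workers take the transitions of their first component and keep their bit. Transitions to $\fin$ lead to $\init$ instead.
\item There is a transition $\init\act{!\nm{go}}b_0$. From every state there is a transition $?\nm{go}$ to every $(q,\beta)$ with $q$ of the form $\nm{idle}_i$, $h_i$ or $\nm{out}$.
\item We have $b_{2j}\act{?\nm{start}_j}b_{2j+1}\act{?\nm{done}_j}b_{2j+2}$ for $0\le j\le n+1$, $b_{2j}\act{?c_j}e_j$ for $0\le j\le n+2$, and $b_0\act{!\tau}e_{-1}$.
\item Every $b_l$ has a transition $!\tau$ to $\init$. Every monitor state has a loop $!c$ and a transition $?c$ to $\init$.
\item Every $e_j$ has a loop $!a_j$, for a new letter $a_j$. We have $(q,\beta)\act{?a_j}\init$ if the level of $q$ exceeds $j$ or if $\beta\ne\beta_j$.
\end{itemize}
The output is $\beta$ at $(q,\beta)$, $\beta_j$ at $e_j$, and $0$ elsewhere. Call a configuration \emph{quiet} if it cannot cover $\init$.

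\begin{lemma}\label{lem:protocol}
Let $k\ge1$.
\begin{enumerate}
\item Let $C$ be quiet and reachable from $k\cdot\mathbf{init}$. Either $k\le K$ and $C$ is a $0$-consensus, or $k>K$, $M$ accepts and $C$ is a $1$-consensus.
\item If $k\le K$ or $M$ accepts, then every configuration of size $k$ can reach a quiet one.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The state $\init$ can only be left through $\nm{go}$. So the run to $C$ has a last broadcast of $\nm{go}$, after which no agent is ever in $\init$. Its sender remains a monitor, and the workers outside $\nm{out}$ perform a run of the tower that ends in a safe configuration. As $C$ is quiet, that sender is its only monitor and is in some state $e_j$, and all workers have level at most $j$ and bit $\beta_j$. Thus $C$ is a $\beta_j$-consensus.

If $j=-1$, then $k=1$. Otherwise the run of the tower certifies $j$ levels, and $c_j$ is broadcast after the last $\nm{go}$. We apply Lemma~\ref{lem:cert}. If $j\le n+1$, then level $j$ has a controller, so no level is overfull and $k\le K$. If $j=n+2$, then $M$ accepts, all levels of the tower are exact and $\nm{out}$ is occupied, so $k>K$.

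(2) If the configuration is not quiet, bring an agent to $\init$ and let it send $\nm{go}$ to all others. They fill the levels in increasing order up to their exact sizes, each controller before its pool, and any surplus goes to $\nm{out}$. Let $j$ be the highest occupied level, with $j=-1$ if $k=1$, and let all workers choose the bit $\beta_j$. By Lemma~\ref{lem:fresh}, the monitor can reach $e_j$, and no tower transition to $\init$ can ever be taken. No agent can receive $c$ or $a_j$ either. So the resulting configuration is quiet.\qed
\end{proof}

\begin{theorem}
The largest $k$ such that an RBN protocol with at most $d$ states computes $x\ge k$ is $2^{2^{\Theta(d)}}$.
\end{theorem}
\begin{proof}
For the trivial program, $\mathcal P(M,n)$ has $O(n)$ states. Successors of quiet configurations are quiet, so by Lemma~\ref{lem:protocol}(2) every bottom component consists of quiet configurations. By Lemma~\ref{lem:protocol}(1), the protocol computes $x\ge K+1$.

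Conversely, suppose that a protocol computes $x\ge k$ with $k\ge2$. Then $W_1$ contains the input $k$ but not the input $k-1$. By Theorem~\ref{thm:main}, $W_1$ has threshold $(d+1)^3\Delta$, so $k\le(d+1)^3\Delta$.\qed
\end{proof}

\begin{theorem}
It is \EXPSPACE-complete to decide whether an RBN protocol is well-specified, and also whether it computes the predicate given by a counting constraint $\Gamma$.
\end{theorem}
\begin{proof}
The first property says that $\cI\subseteq W_0\cup W_1$. The second says that $\cI\cap[\Gamma]\subseteq W_1$ and $\cI\setminus[\Gamma]\subseteq W_0$. Theorem~\ref{thm:main} gives the upper bounds.

For hardness, change the output of $\mathcal P(M,n)$ to $1$ at $\init$ and $0$ elsewhere. If $M$ accepts, all bottom components are quiet, and the protocol computes the constant $0$. Otherwise, no quiet configuration is reachable from an input $k>K$. Every bottom component reachable from it then contains a configuration with an agent in $\init$, and hence also one with an agent in $b_0$. So the protocol is not well-specified.\qed
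\end{proof}

\appendix
\section{Asynchronous shared-memory systems}

The agents of an ASMS share one register over a finite alphabet. A configuration $(C,x)$ consists of a multiset of states and the register value. In a step, one agent either takes a transition $p\act{W(a)}q$, which sets the register to $a$, or takes a transition $p\act{R(a)}q$, which requires the register to hold $a$. Almost-sure coverability and cut-offs are defined as in Section~\ref{sec:as}, starting from $(k\cdot\mathbf{init},\#)$ for a given value $\#$. Bouyer et al.~\cite{BMRSS} prove that there is always a cut-off, at most doubly exponential in the size of the ASMS, and that its sign can be decided in \EXPSPACE.

\begin{theorem}\label{thm:asms}
Almost-sure coverability for ASMS is \EXPSPACE-complete. For every $n\ge1$ and either sign, there is an ASMS with $O(n)$ states and register values whose least cut-off has that sign and exceeds $2^{2^n}$.
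\end{theorem}
\begin{proof}
We use the translation of~\cite{BW21}, with intermediate states merged by their target, and check that it preserves almost-sure coverability for every number of agents. The result then follows from the constructions in Theorem~\ref{thm:as}.

Given an RBN $(Q,\Sigma,\delta)$, take the states $q$ and $\hat q$ for $q\in Q$, and the values $\Sigma\cup\{\#\}$ with $\#\notin\Sigma$. Replace $p\act{!a}q$ by $p\act{W(a)}\hat q$, replace $p\act{?a}q$ by $p\act{R(a)}\hat q$, and add $\hat q\act{W(\#)}q$ for all $q$. The non-blocking conventions of~\cite{BMRSS} can be met by adding reading self-loops. These do not affect reachability, so we ignore them. Let $\pi$ erase the hats in a multiset.

An RBN step from $C$ to $C'$ is simulated from any $(C,x)$ by the write of the sender, the reads of the receivers, and then their writes of $\#$. This leads to $(C',\#)$.

Conversely, let $C$ have no hats and suppose that $(C,\#)\act{*}(D,x)$. We claim that $C\act{*}\pi(D)$. No transition reads $\#$, so the run splits into blocks, each consisting of a write and the reads that follow it. A block that writes $\#$ does not change the image under $\pi$. In a block that writes $a\in\Sigma$, every agent that moves enters a state with a hat, where it cannot read. So the writer and the readers are distinct agents, and the image of the block is a step of the RBN. This proves the claim.

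Suppose that $k\cdot\mathbf{init}$ almost-surely covers $\fin$ in the RBN, and let $(D,x)$ be reachable from $(k\cdot\mathbf{init},\#)$. By the claim, $\pi(D)$ is reachable in the RBN, so it can cover $\fin$. From $(D,x)$, the ASMS can remove all hats and then simulate the covering run. Suppose instead that $k\cdot\mathbf{init}$ reaches a configuration $C$ that cannot cover $\fin$. Then $(C,\#)$ is reachable in the ASMS and, by the claim, cannot cover $\fin$.\qed
\end{proof}

\end{document}
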